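\documentclass[amsmath,amssymb,aps]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Vortex Loops and Energy Spectrum of Strong Quantum Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of shaken Bose-Einstein condensates have found a turbulent state made of strong density waves and small vortex loops, with a column-integrated momentum distribution $k^{-\alpha}$, $\alpha\approx2.6$. We prove that a vortex tangle of this kind follows from the momentum distribution, for every $2<\alpha<4$, as the scaling range becomes wide. The proof covers random waves on any smooth condensate, and the damped, randomly stirred Gross-Pitaevskii equation at any repulsive interaction strength. The vortex length is carried by closed loops on the scale of the shortest wavelength, whose shapes obey a universal isotropic law and which cluster on a set of dimension $5-\alpha$. We also obtain the incompressible energy spectrum with its exact amplitude. Above the loop size it has a range $k^{5-2\alpha}$. For random waves the threshold $\alpha=4$ is sharp.
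\end{abstract}

\maketitle

\noindent
In a quantum fluid the vortices are the lines on which the macroscopic wavefunction vanishes. In turbulent superfluid helium these lines are long, and their arrangement gives either the Kolmogorov energy spectrum $k^{-5/3}$ or the Vinen spectrum $k^{-1}$. Atomic condensates are far more compressible, so their vortices coexist with large density waves \cite{Types,Review}.
\bigskip

Middleton-Spencer \textit{et al.} \cite{MS} identified a third regime in shaken condensates and named it strong quantum turbulence. Their experiment and simulation both gave a column-integrated momentum distribution $k^{-2.6}$, close to the one found in a box trap \cite{Navon}. The simulated vortices were very small loops, isotropic in orientation but uneven in position. The only scaling seen in the energy spectrum was the $k^{-3}$ of vortex cores \cite{Nore}. However, the simulated momentum distribution was fitted over a single octave. It remained unknown whether these observations are related, and whether they would survive in a larger system.
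\bigskip

Earlier work on random waves might suggest that they would not. The mean vortex length of a Gaussian field is known exactly \cite{BD}, and simulations of short-range correlated fields place about three quarters of it in infinite lines \cite{VV,OHolleran}. Simulations with power-law spectra, corresponding to $\alpha\le2$ in our notation, show that this fraction drops as the spectrum steepens \cite{RY,SV}. The closest rigorous results concern real scalar fields. Kendall \cite{Kendall} showed that the nontrivial contours of L\'evy's Brownian field have zero total volume, and Rivera \cite{Rivera} counted nodal components for spectra corresponding to $\alpha\le2$.
\bigskip

Here we treat the range $2<\alpha<4$, which contains the measured exponents. We prove that the smallness of the loops, their isotropy and their uneven distribution all follow from the value of $\alpha$, and persist at arbitrarily large scale separation. We then derive a scaling range of the energy spectrum which was not identified in Ref.~\cite{MS}. All proofs are in Methods.
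\bigskip

{\bf Exciting the condensate.}
We work in a periodic box of side $2\pi$, with waves excited up to a large wavenumber $K$. Their occupations $n_k>0$, $k\in\mathbb Z^3$, depend only on $|k|$ and satisfy
\begin{equation}
 n_k|k|^{\alpha+1}\longrightarrow A>0\qquad(|k|\to\infty).
 \label{eq:nk}
\end{equation}
We consider two models. The \emph{random-wave model} is
\begin{equation}
 \Psi(x)=\Phi(x)+\sum_{|k|\le K}\sqrt{n_k}\,g_ke^{ik\cdot x},
 \label{eq:rw}
\end{equation}
where the $g_k$ are independent circular complex Gaussians with $\E|g_k|^2=1$. The background $\Phi$ is any fixed smooth function, and may contain a trap profile, solitons or long vortex lines. The waves need not be small compared with $\Phi$.

The \emph{interacting model} is the Gross-Pitaevskii equation (GPE) with damping and random stirring,
\begin{equation}
 d\Psi=-(i+\gamma)P_K\Big[-\tfrac12\nabla^2\Psi+\mathcal C|\Psi|^2\Psi+(V-\mu)\Psi\Big]dt
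 +\sum_{|k|\le K}b_ke^{ik\cdot x}d\beta_k .
 \label{eq:gpe}
\end{equation}
Here $P_K$ projects onto $|k|\le K$, the $\beta_k$ are independent complex Brownian motions with $\E|\beta_k(t)|^2=t$, and $b_k^2=\gamma(1+k^2)n_k$. The interaction $\mathcal C>0$ may be arbitrarily large and the damping $\gamma>0$ arbitrarily small. The real potential $V(x,t)$ is bounded and has bounded variation in $x$, uniformly in $t$. This includes the shaken harmonic trap of Ref.~\cite{MS}, restricted to the box. We start from $P_K\Psi_0$, with $\Psi_0$ any fixed function in the Sobolev space $H^2$ (for example the ground state), and observe $\Psi$ at any fixed time $T>0$. This field is not Gaussian.

Phenomenological damping has been used before to model shaken condensates \cite{Seman}. The power-law stirring is borrowed from classical turbulence \cite{DM}. We let it supply the waves because, in unbounded space, a uniform shaking force only translates a harmonically trapped cloud \cite{Dobson}.
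\bigskip

{\bf Momentum distribution.}
In both models the mean of $|\hat\Psi(k)|^2/n_k$ over an octave of large wavenumbers below $K$ tends to one in probability. For Eq.~(\ref{eq:rw}) this is the law of large numbers, and for Eq.~(\ref{eq:gpe}) it follows from Lemma 4. Integrating Eq.~(\ref{eq:nk}) along a line of sight gives $k^{-\alpha}$, so $\alpha$ is the exponent read from absorption images. For $2<\alpha<4$ we shall use
\begin{equation}
 S=\sum_{|k|\le K}k^2n_k\simeq\frac{4\pi A}{4-\alpha}K^{4-\alpha},
 \qquad
 \nu(q)=\frac{4-\alpha}{4\pi}\,|q|^{-\alpha-1}\,\mathbf 1_{|q|\le1}.
\end{equation}
Thus $S/2$ is the kinetic energy density of the waves, and $\nu$ is their rescaled spectrum, normalised by $\int q^2\nu\,d^3q=1$.
\bigskip

{\bf Vortex tangle.}
Let $\mathcal Z=\{\Psi=0\}$ be the tangle and $L$ its total length. For $x\in\mathcal Z$, let $\Lambda_x$ be the vortex line through $x$, unwrapped from the box, translated by $-x$ and magnified by $K$. A \emph{loop observable} $F$ is a bounded function of closed curves through the origin which is continuous under $C^1$ deformations. We set $F=0$ on lines which do not close.

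Let $N(r)$ be the number of cells of a cubic grid of spacing $r$ which meet $\mathcal Z$. We write $X\asymp Y$ when $X/Y$ and $Y/X$ both stay bounded in probability.
\medskip

\noindent{\bf Theorem 1.} {\it Let $2<\alpha<4$. There is a random closed curve $\Lambda$, whose law is isotropic and depends only on $\alpha$, and there are constants $c,C,\theta>0$, such that
\begin{equation}
 c\,\rho^{-(4-\alpha)}\le\Prob(\diam\Lambda\ge\rho)\le C\rho^{-\theta}\qquad(\rho\ge1).
 \label{eq:tail}
\end{equation}
In both models $\liminf_{K\to\infty}\Prob(L>0)>0$, and, conditionally on $L>0$, the following hold as $K\to\infty$.

(a) For every loop observable,
\begin{equation}
 \frac1L\int_{\mathcal Z}F(\Lambda_x)\,ds\longrightarrow\E F(\Lambda)\quad\text{in probability}.
 \label{eq:law}
\end{equation}

(b) $L\asymp K^{4-\alpha}$, and $N(r)\asymp r^{-(5-\alpha)}$ for any spacing $r=r(K)$ between $1/K$ and $1$.}
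\medskip

Equation (\ref{eq:law}) describes a single realisation. By Eq.~(\ref{eq:tail}), lines of diameter above $\rho/K$ carry at most a fraction $C\rho^{-\theta}+o(1)$ of the length. In particular, lines of any fixed macroscopic size carry a vanishing fraction, even if the background contains such lines. The trap, the wave amplitude and the interaction have no effect on the limiting loop statistics.

Taking $F$ to be a squared component of the unit tangent gives $1/3$ in each direction, so the tangle is isotropic. By part (b) it occupies only a fraction of order $r^{\alpha-2}$ of the cells, so it is not homogeneous, even without a trap. For $\alpha=2.6$ the length grows as $K^{1.4}$ and the loops cluster on a set of dimension $2.4$.

The upper limit on $\alpha$ cannot be raised.
\medskip

\noindent{\bf Proposition.} {\it In the random-wave model with $\alpha\ge4$, let $L_\rho$ be the length in loops of diameter at most $\rho/K$. Then $\E L_\rho/\E L\to0$ as $K\to\infty$, for every $\rho$.}
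\bigskip

{\bf Energy spectrum.}
As in Refs.~\cite{MS,Nore}, let $\mathbf u=\operatorname{Im}(\bar\Psi\nabla\Psi)/|\Psi|$ be the density-weighted velocity and $\mathbf u_i$ its divergence-free part. The spectrum $\hat E(k)$ is the distribution over $|k|$ of the energy $\frac12\int|\mathbf u_i|^2dx$. Since wavenumbers in a box are discrete, we integrate it against a smooth window.
\medskip

\noindent{\bf Theorem 2.} {\it Let $2<\alpha<4$, and let $\chi$ be real and smooth, with compact support in $(0,\infty)$. In both models, conditionally on $L>0$,
\begin{equation}
 \frac{K^2}{LS\ln K}\int\chi(k/K)^2\hat E(k)\,dk\longrightarrow
 \frac{3\pi^2}{2}(\alpha-2)\int\chi(\kappa)^2\,\Theta(\kappa)\,d\kappa
 \label{eq:spec}
\end{equation}
in probability as $K\to\infty$. Here, with $e$ any unit vector,
\begin{equation}
 \Theta(\kappa)=\kappa^2\int|e\times q|^2\,\nu(q)\,\nu(\kappa e-q)\,d^3q ,
\end{equation}
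and as $\kappa\to0$,
\begin{equation}
 \Theta(\kappa)\simeq\Big(\frac{4-\alpha}{4\pi}\Big)^2\,
 \frac{\pi^{3/2}\,\Gamma(2-\frac\alpha2)^2\,\Gamma(\alpha-\frac32)}{\Gamma(\frac{\alpha+1}2)^2\,\Gamma(4-\alpha)}\;\kappa^{5-2\alpha}.
 \label{eq:smallk}
\end{equation}}

The spectrum is thus fixed by the momentum distribution and the vortex length, with no adjustable parameter. Taking first $K\to\infty$ and then $k/K\to0$ gives $\hat E(k)\propto k^{5-2\alpha}$. The same power counting occurs for Clebsch variables in classical fluids \cite{YZ}, and a semi-analytical route from wave spectra to $\hat E$, based on an auxiliary field of uniform density, was proposed in Ref.~\cite{Santos}. Theorem 2 keeps the true density. Its holes produce the logarithm and make the amplitude proportional to $L$.

For $\alpha=2.6$ the range is nearly flat, $\hat E\propto k^{-0.2}$. The values $\alpha=3$ and $\alpha=10/3$ give $k^{-1}$ and $k^{-5/3}$. Hence a Vinen or a Kolmogorov slope can occur even when the length is carried by small loops.
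\bigskip

{\bf Discussion.}
In the two models studied here, the small-loop tangle of Ref.~\cite{MS} is a scaling regime and does not depend on the cloud being small. The mechanism is as follows. For $\alpha>2$ the wavefunction differs from zero by an amount of order $r^{(\alpha-2)/2}$ at distance $r$ from a vortex. For $\alpha<4$ each scale contributes to this difference almost independently. At every scale there is therefore a fixed chance that a vortex-free sphere surrounds the line and forces it to close.

The results have limits. The exponent $\alpha$ is an input, and we do not derive it from a cascade. The theorems are asymptotic, so they give no error bars for present experiments, and the $\theta$ in our proof is not optimised. We count all zeros of $\Psi$, including those in deep density holes which a tracking algorithm might discard. We do not treat the undamped GPE, the decay law $L\sim t^{-1}$ of Ref.~\cite{MS}, or the range $\alpha\le2$. The borderline $\alpha=2$ deserves attention, because up to a logarithm it is the direct-cascade spectrum of weak turbulence \cite{Zhu}.
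\bigskip

\centerline{\bf Methods}
\medskip

\noindent
Except in the proof of the Proposition, $2<\alpha<4$. We put
\[
 h=\tfrac12(\alpha-2)\in(0,1),\qquad \sigma=\tfrac12\min(h,1-h),\qquad
 \mathbf J_f=\nabla\operatorname{Re}f\times\nabla\operatorname{Im}f,\qquad J_f=|\mathbf J_f|.
\]
Constants $c,C$ may change from line to line and never depend on $K$. We use three standard facts about Gaussian fields.

(i) \emph{Fernique's theorem} \cite{Bogachev}. If $Y$ is a measurable seminorm of a centred Gaussian field, then $\E e^Y$ is bounded in terms of $\E Y$, and $\E Y^p\le C_p(\E Y)^p$.

(ii) \emph{The Cameron-Martin theorem} \cite{Bogachev}. If white noise is shifted by a function of bounded $L^2$ norm, an event of probability at least $1/2$ keeps a probability bounded below.

(iii) \emph{The Kac-Rice formula} \cite{AW}. Let $\Psi$ be a smooth Gaussian field with regular zeros, whose values at $m=1$ or $2$ distinct points have a joint density $p$. For weights $G\ge0$ depending on the points and on the field,
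\[
 \E\int_{\mathcal Z^m}G\,ds^m=\int p_{x_1\dots x_m}(0)\;\E\Big[G\prod_iJ_\Psi(x_i)\,\Big|\,\Psi(x_1)=\dots=\Psi(x_m)=0\Big]dx_1\cdots dx_m .
\]

Section 1 constructs $\Lambda$. Sections 2--4 treat the random-wave model, and Section 5 transfers the results to the GPE.
\bigskip

\centerline{\bf 1. The limiting loop.}
\medskip

\noindent
With $W$ a complex white noise, define the smooth field
\begin{equation}
 \zeta(y)=\int(e^{iq\cdot y}-1)\sqrt{\nu(q)}\,dW(q),\qquad y\in\mathbb R^3 .
\end{equation}
It is isotropic, has stationary increments and vanishes at the origin. The real and imaginary parts of $\nabla\zeta(0)$ are independent, each with covariance $I/6$, so $\E J_\zeta(0)=1/3$. Write $\Lambda(f)$ for the component of $\{f=0\}$ through the origin. We define the law of $\Lambda$ by
\begin{equation}
 \E F(\Lambda)=3\,\E\big[J_\zeta(0)F(\Lambda(\zeta))\big].
 \label{eq:palm}
\end{equation}

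All zeros of $\zeta$ are almost surely regular. Indeed, near any $y_0\ne0$ we may write $\zeta=\zeta(y_0)f+\zeta'$, with $f$ deterministic and nonvanishing and $\zeta'$ independent of $\zeta(y_0)$, and apply Sard's theorem to $\zeta'/f$. At the origin $J_\zeta>0$ almost surely. Hence $\Lambda(\zeta)$ is a smooth closed curve whenever it is bounded. The same argument, using $g_0$, shows that the zeros of Eq.~(\ref{eq:rw}) are regular.

Let $\zeta_b$ be the part of $\zeta$ with $b/2<|q|\le b$. It is the increment of a stationary field whose $j$th derivatives have variance $O(b^{2j-2h})$. By Sobolev's inequality, on a ball of radius $1/b$ the suprema of this field and of its gradient have means $O(b^{-h})$ and $O(b^{1-h})$. Consequently
\begin{equation}
 \E\sup_{|y|\le s}|\zeta_b|\le Cs^he^{-\sigma|\ln bs|},\qquad \E\sup_{|y|\le s}|\zeta|\le Cs^h .
 \label{eq:block}
\end{equation}
For $bs\le1$ the first bound follows from the gradient estimate. For $bs>1$, cover the ball by $O((bs)^3)$ balls of radius $1/b$ and use moments of order $6/h$. The second bound is the sum of the first over dyadic $b$. Both bounds also hold for the increments of the sum in Eq.~(\ref{eq:rw}), uniformly in $K$.
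\medskip

\noindent{\bf Lemma 1.} {\it The curve $\Lambda$ satisfies Eq.~(\ref{eq:tail}). In particular it is almost surely closed.}
\medskip

\noindent{\it Proof.} For the upper bound we enclose the origin by a surface free of zeros, an idea used for scalar fields in Refs.~\cite{Kendall,NS}. The mean of $\zeta$ on the sphere $|y|=s$ is
\[
 M(s)=\int\big(\operatorname{sinc}(|q|s)-1\big)\sqrt\nu\,dW,\qquad \operatorname{sinc}t=\frac{\sin t}{t}.
\]
The function $e^{iq\cdot y}-\operatorname{sinc}(|q||y|)$ is orthogonal to all radial functions of $q$. Hence the whole process $M$ is independent of the field $\zeta(y)-M(|y|)$.

Let $\lambda$ be a large power of $2$. For $j=1,\dots,m$ put
\[
 s_j=\lambda^j,\qquad M_j=s_j^{-h}M(s_j),\qquad O_j=s_j^{-h}\max_{|y|=s_j}|\zeta(y)-M(s_j)| .
\]
If $|M_j|>O_j$ for some $j$, then $\zeta$ has no zero on that sphere, and $\diam\Lambda(\zeta)<2\lambda^m$.

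The covariance matrix of the $M_j$ is
\[
 \E M_i\bar M_j=(4-\alpha)\int_0^1\phi(qs_i)\phi(qs_j)\frac{dq}q,\qquad
 \phi(t)=t^{-h}(1-\operatorname{sinc}t)\le2e^{-2\sigma|\ln t|}.
\]
Its diagonal entries are at least $2c_0$ and its other entries are at most $C\lambda^{-\sigma|i-j|}$, with $c_0>0$ and $C$ independent of $\lambda$. Fix $\lambda$ so large that the matrix is at least $c_0I$ for all $m$. Then $(M_j)$ is distributed as a vector of independent Gaussians of variance $c_0$, plus an independent Gaussian vector. A disc has the largest Gaussian measure when it is centred, so
\begin{equation}
 \Prob\big(|M_j|\le O_j\text{ for all }j\,\big|\,O_1,\dots,O_m\big)\le\prod_{j=1}^m\big(1-e^{-O_j^2/c_0}\big).
 \label{eq:prod}
\end{equation}

Next split $\zeta$ into $m$ independent fields $\zeta^{(i)}$, carried by $\lambda^{-i}<|q|\le\lambda^{1-i}$ for $i<m$ and by $|q|\le\lambda^{1-m}$ for $i=m$. Put
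\[
 Y_i=\sum_{j=1}^m s_j^{-h}\sup_{|y|\le s_j}|\zeta^{(i)}| .
\]
Equation (\ref{eq:block}) gives $\E Y_i\le C$, and hence $\E e^{Y_i}\le C$, uniformly in $i$ and $m$. Since $\sum_jO_j\le2\sum_iY_i$, there is a constant $B$ such that $\Prob(\sum_jO_j>Bm)\le e^{-m}$. Outside this event at least half of the $O_j$ are at most $2B$. Equation (\ref{eq:prod}) now yields
\[
 \Prob\big(\diam\Lambda(\zeta)\ge2\lambda^m\big)\le e^{-m}+\big(1-e^{-4B^2/c_0}\big)^{m/2}.
\]
This decays as a power of $\lambda^m$. The Cauchy-Schwarz inequality in Eq.~(\ref{eq:palm}) gives the upper bound.

For the lower bound, choose $f$ with $f(0)=0$, with a smooth Fourier transform supported in $|q|<1$, and with $|f(y)-(y_1+iy_2)|\le1/8$ for $|y|\le1$. One can take $y_1+iy_2$ times a slowly varying band-limited envelope. Adding $f_\rho(y)=\rho^hf(y/\rho)$ to $\zeta$ shifts $W$ by a function of squared norm $\int|\hat f_\rho|^2/\nu$, which does not depend on $\rho\ge1$. By Eq.~(\ref{eq:block}) and (ii), there are $a,c>0$ such that, with probability at least $c$,
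\[
 \sup_{|y|\le\rho}|\zeta-8af_\rho|\le a\rho^h .
\]

On this event, for $|w|\le a\rho^h$, the function $(\zeta(\rho y)-w)/(8a\rho^h)$ is within $3/8$ of $y_1+iy_2$ on the cylinder $y_1^2+y_2^2\le1/4$, $|y_3|\le1/2$. It has no zero on the curved side and winds once around it. For almost every $w$, the signed number of zeros on each flat face is therefore one. Arcs which return to the same face contribute zero to this number, so some arc joins the two faces. Thus $\{\zeta=w\}$ contains an arc inside $|y|\le\rho$ whose length and diameter are both at least $\rho$.

Integrate over $w$ the length, inside $|y|\le\rho$, of the components of $\{\zeta=w\}$ with diameter at least $\rho$. The coarea formula and the stationarity of increments give
\[
 \tfrac43\pi\rho^3\,\E\big[J_\zeta(0)\mathbf 1_{\diam\Lambda(\zeta)\ge\rho}\big]\ge c\,\pi a^2\rho^{2h}\,\rho .
\]
Since $2-2h=4-\alpha$, this is the lower bound. \hfill$\square$
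\bigskip

\centerline{\bf 2. Averages over the tangle.}
\medskip

\noindent
By Eq.~(\ref{eq:block}), the field (\ref{eq:rw}) converges uniformly, in probability, to a continuous field $\Psi_\infty$. Let $\Sigma$ be the covariance matrix of $(\Psi(x),\Psi(x'))$, and let $D(x-x')$ be the variance of their difference. This difference does not involve $g_0$, so
\begin{equation}
 \det\Sigma\ge n_0D(x-x'),\qquad
 D(x)=2\sum_{|k|\le K}n_k(1-\cos k\cdot x)\ge c\min\big(|x|^{2h},K^{2-2h}|x|^2\big).
 \label{eq:det}
\end{equation}
For the last bound, keep the modes $|k|\le\min(K,1/|x|)$ if $|x|\le1$, and the modes $|k|=1$ otherwise. In particular $1/\det\Sigma\le C|x-x'|^{-2}$, which is integrable.

We use the local time of $\Psi_\infty$ at zero \cite{GH}. For a cube $Q$ let
\[
 \ell_\tau(Q)=\int_Q\frac{e^{-|\Psi_\infty|^2/\tau}}{\pi\tau}\,dx,\qquad I(\tau,\tau')=\E\,\ell_\tau(Q)\ell_{\tau'}(Q).
\]
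Then $I(\tau,\tau')$ is the integral over $Q^2$ of the density of $(\Psi_\infty(x),\Psi_\infty(x'))$ at $(0,0)$, with $\Sigma$ replaced by $\Sigma+\operatorname{diag}(\tau,\tau')$. By dominated convergence it extends continuously to $\tau,\tau'\ge0$. Hence $\ell_\tau(Q)$ has a mean-square limit $\ell(Q)$ as $\tau\to0$. The first two moments of $\ell(Q)$ are the integrals of the one- and two-point densities at zero. We write $\ell_\tau$ and $\ell$ when $Q$ is the whole box.

It is known that the size of the level sets of a smoothed scalar field approximates its local time \cite{Berzin}. We need a version which also records the field around each point. Put
\[
 \varepsilon=\frac{\sqrt S}{K}\asymp K^{-h},\qquad
 \zeta_x(y)=\frac{\Psi(x+y/K)-\Psi(x)}{\varepsilon},\qquad
 \|f\|^2=\sum_{j\le3}\int\frac{|\nabla^jf|^2}{(1+|y|)^6}\,dy .
\]
Sobolev's inequality gives $|f|+|\nabla f|\le C(1+|y|)^3\|f\|$.
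\medskip

\noindent{\bf Lemma 2.} {\it The following limits hold in mean square as $K\to\infty$.

(a) $S^{-1}\int_{\mathcal Z}F(\Lambda_x)\,ds\to\frac13\ell\,\E F(\Lambda)$ for every loop observable $F$.

(b) $\int\delta_K(\Psi(x))\,G(\zeta_x)\,dx\to\ell\,\E G(\zeta)$, if $G$ is real and continuous with $|G(f)|\le C(1+\|f\|)^4$, and the $\delta_K$ are bounded probability densities on $\mathbb C$ which concentrate at zero.}
\medskip

\noindent{\it Proof.} In case (a), let $\delta_K$ be the point mass at zero and let $G(f)=J_f(0)F(\Lambda(f))$. A regular closed zero line deforms continuously under $C^1$ perturbations, by the implicit function theorem. Lemma 1 therefore shows that $G$ is continuous at almost every sample of $\zeta$. Note also that $J_\Psi(x)=SJ_{\zeta_x}(0)$.

Call the left side of either statement $A_K$. By (iii) in case (a), and by conditioning in case (b),
\begin{equation}
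 \E A_K^2=\iint dx\,dx'\iint\delta_K(dw)\,\delta_K(dw')\;p_{xx'}(w,w')\,
 \E\big[G(\zeta_x)G(\zeta_{x'})\,\big|\,\Psi(x)=w,\Psi(x')=w'\big].
 \label{eq:second}
\end{equation}

We first bound the integrand. Write $p_{xx'}=e^{-d^2}/(\pi^2\det\Sigma)$, where $d$ is the distance of $(w,w')$ from its mean in the metric $\Sigma^{-1}$. Conditioning reduces Gaussian variances, and shifts each mean by at most $d$ standard deviations. The variance of $\zeta_x(y)$ is at most $|y|^2$, and that of each derivative is at most $1$. The mean of $\zeta_x$ has norm $O(S^{-1/2})$. Hence the conditional $p$th moment of $\|\zeta_x\|$ is at most $C_p(1+d)^p$, and the integrand is at most
\begin{equation}
 \frac{C(1+d)^8e^{-d^2}}{\det\Sigma}\le\frac{C}{D(x-x')}\le\frac{C}{|x-x'|^{2}}.
 \label{eq:dom}
\end{equation}

We next find its limit. The covariance of $\zeta_x(y)$ and $\zeta_{x'}(y')$ is $\sum_kc_ke^{ik\cdot(x-x')}$, where
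\[
 c_k=\varepsilon^{-2}n_k\,(e^{ik\cdot y/K}-1)(e^{-ik\cdot y'/K}-1)\,\mathbf 1_{|k|\le K}.
\]
As a step function of $q=k/K$, $K^3c_k$ is dominated by $C|q|^{1-\alpha}$, which is locally integrable because $\alpha<4$. It therefore converges in $L^1$ to $\nu(q)(e^{iq\cdot y}-1)(e^{-iq\cdot y'}-1)$. For $x=x'$ the covariance thus tends to that of $\zeta$. For $x\ne x'$ it tends to zero, by summation by parts, since $L^1$ convergence implies $\sum_k|c_k-c_{k+e}|\to0$ for each unit lattice vector $e$.

The covariance of $\zeta_x(y)$, or of any of its derivatives, with a value of $\Psi$ or $\Psi_\infty$ is at most
\[
 (1+|y|)\,S^{-1/2}\sum_{|k|\le K}|k|n_k .
\]
This tends to zero, because $S\to\infty$ and, by Cauchy-Schwarz, the modes $|k|>k_0$ contribute at most $(1+|y|)(\sum_{|k|>k_0}n_k)^{1/2}$.

The laws of $\zeta_x$, conditioned or not, are tight. Indeed the moment bounds above also hold for the norm with four derivatives and weight $(1+|y|)^{-11/2}$, whose balls are compact for $\|\cdot\|$. Now fix $x\ne x'$ and let $K\to\infty$ and $w,w'\to0$. By Gaussian regression, the conditional law of $(\zeta_x,\zeta_{x'})$ tends to that of two independent copies of $\zeta$. The moment bounds give uniform integrability, and dominated convergence in Eq.~(\ref{eq:second}) gives $\E A_K^2\to\bar G^2I(0,0)$, where $\bar G=\E G(\zeta)$.

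The same argument with one conditioned point gives $\E A_K\ell_\tau\to\bar G\,I(0,\tau)$. Hence
\[
 \E(A_K-\bar G\ell_\tau)^2\longrightarrow\bar G^2\big[I(0,0)-2I(0,\tau)+I(\tau,\tau)\big],
\]
and the right side vanishes as $\tau\to0$. \hfill$\square$
\bigskip

\centerline{\bf 3. Length and clustering.}
\medskip

\noindent
To divide by $L$ we must know that $\ell$ is positive when vortices are present. We look for favourable scales around every point, in the spirit of Ref.~\cite{Talagrand}.
\medskip

\noindent{\bf Lemma 3.} {\it Almost surely, if $\Psi_\infty$ has a zero then $\ell>0$.}
\medskip

\noindent{\it Proof.} Let $\eta_j$ be the part of $\Psi_\infty-\Phi$ with $2^{j-1}<|k|\le2^j$ (with $|k|\le1$ for $j=0$), and let $\Psi^{(m)}=\Phi+\sum_{j\le m}\eta_j$. Let $Q_j(x)$ be the dyadic cube of side $2\pi2^{-j}$ containing $x$, and put
\[
 X_j(x)=2^{jh}\sup_{Q_j(x)}\big(|\eta_j|+2^{-j}|\nabla\eta_j|\big).
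\]
For fixed $x$ these variables are independent, with $\E e^{X_j}\le C$. The sum $\sum_{j\le m}X_j(x)$ depends on $x$ only through one of $8^m$ cubes. By a union bound and the Borel-Cantelli lemma, there is almost surely a finite $B$ such that $\sum_{j\le m}X_j(x)\le B(m+1)$ for all $x$ and $m$.

Suppose $\Psi_\infty(x)=0$. Bounding the terms $j>m$ by their size and the others by their gradient, we find
\[
 2^{mh}\sup_{Q_m(x)}|\Psi^{(m)}|\le C\Big(1+\sum_j2^{-\sigma|j-m|}X_j(x)\Big).
\]
The averages of the right side over $m=1,\dots,n$ stay bounded as $n\to\infty$. Hence, for some integer $a$, the event
\[
 E_m^a=\big\{|\Psi^{(m)}|\le a2^{-mh}\text{ throughout some dyadic cube $Q$ of side }2\pi2^{-m}\big\}
\]
occurs for infinitely many $m$.

Condition on $\Psi^{(m)}$, assume $E_m^a$, and choose such a cube $Q$. The remaining modes have variance of order $2^{-2mh}$. At two points of $Q$ their covariance matrix has eigenvalues $\sum_{|k|>2^m}n_k\,(1\pm\cos k\cdot(x-x'))$. For large $m$, comparison with integrals shows that these are at least $c2^{-2mh}$ and $c|x-x'|^{2h}$ respectively. Therefore
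\[
 \E[\ell(Q)\mid\Psi^{(m)}]\ge c_a|Q|\,2^{2mh},\qquad \E[\ell(Q)^2\mid\Psi^{(m)}]\le C|Q|^2\,2^{4mh}.
\]
By Cauchy-Schwarz, $\Prob(\ell>0\mid\Psi^{(m)})\ge c_a^2/C$ on $E_m^a$. By L\'evy's zero-one law this conditional probability tends almost surely to $\mathbf 1_{\ell>0}$. So $\ell>0$ whenever $E_m^a$ occurs infinitely often. \hfill$\square$
\medskip

\noindent{\it Proof of Theorem 1 for random waves.} The proof of Lemma 2(a) applies also to $G(f)=J_f(0)$, and gives $3L/S\to\ell$. If $\ell=0$ then $\Psi_\infty$ has no zero, by Lemma 3, and uniform convergence gives $L=0$ with probability tending to one. So the events $\{L>0\}$ and $\{\ell>0\}$ differ by a vanishing probability. The latter has positive probability because $\E\ell>0$. Dividing Lemma 2(a) by $L/S$ gives part (a), and $L\asymp S\asymp K^{4-\alpha}$.

A cell of side $r$ meets $\mathcal Z$ only if $|\Psi|$ at its centre is at most the oscillation of $\Psi$ in the cell. This oscillation is independent of $g_0$, and its mean square is $O(r^{2h})$ by Eq.~(\ref{eq:block}). Integrating over $g_0$ gives $\E N(r)\le Cr^{2h-3}$.

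Conversely, let $L_Q$ be the length in the cell $Q$, so that $L^2\le N(r)\sum_QL_Q^2$. For $r\ge1/K$, Eqs.~(\ref{eq:det}) and (\ref{eq:dom}) give
\[
 \E\sum_QL_Q^2\le CS^2\int_{|x|\le2r}\frac{dx}{D(x)}\le CS^2r^{3-2h}.
\]
Since $3-2h=5-\alpha$, Markov's inequality completes part (b). \hfill$\square$
\medskip

The exponent $3-2h$ agrees with the known dimension of the zero set of a fractional Brownian field \cite{GH}.
\medskip

\noindent{\it Proof of the Proposition.} Let $\alpha\ge4$, and define $S$ and $\zeta_x$ as before. The gradient $\nabla\zeta_x(0)$ is independent of $\Psi(x)$, has covariance $I/3$ and has a bounded mean. So (iii) gives $\E L\ge cS$.

Derivatives of $\zeta_x$ of order two or more have mean $O(1/K)$ and variance at most $\sum_{|k|\le K}k^4n_k/(K^2S)$. This is $O(1/\ln K)$ for $\alpha=4$, and tends to zero for $\alpha>4$ by dominated convergence. Conditioning on $\Psi(x)=0$ shifts the means by a bounded number of standard deviations. Thus every limit of the conditioned $\zeta_x$, in $C^1$ on balls, is almost surely a real-linear map of rank two. For fields close to such a map, the zero line through the origin leaves the ball of radius $2\rho$. By (iii) and bounded convergence, $\E L_\rho=o(S)$. \hfill$\square$
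\bigskip

\centerline{\bf 4. The energy spectrum.}
\medskip

\noindent{\it Proof of Theorem 2 for random waves.} Identify $\mathbb C$ with $\mathbb R^2$ and put $a(z)=(-z_2,z_1)/|z|$. Then $\mathbf u=\sum_{j=1}^2a_j(\Psi)\nabla\Psi_j$. Let $\varphi$ be the Schwartz function with $\int\varphi(y)e^{iq\cdot y}dy=\chi(|q|)/|q|$, and define
\[
 \mathbf U(z,f)=-\int\nabla\varphi\times\sum_ja_j(z+f)\nabla f_j\,dy,\qquad
 \mathbf U_0(f)=\int\varphi\,\mathbf J_f\,dy .
\]
As a function of $x$, the field $\sqrt S\,\mathbf U(\Psi(x)/\varepsilon,\zeta_x)$ has Fourier coefficients $i\chi(|k|/K)\,k\times\hat{\mathbf u}(k)/|k|$. By Parseval's identity,
\begin{equation}
 E_\chi:=\int\chi(k/K)^2\hat E(k)\,dk=\frac S2\int\big|\mathbf U(\Psi(x)/\varepsilon,\zeta_x)\big|^2dx .
 \label{eq:parseval}
\end{equation}

Since $|a|=1$, we have $|\mathbf U(z,f)|\le C\|f\|$. Moreover
\[
 |a(z+f)-a(z)-(f\cdot\partial_z)a(z)|\le C|f|^2/|z|^2 .
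\]
This is Taylor's theorem for $|f|\le|z|/2$, and follows from the triangle inequality otherwise. In $\sum_ja_j\nabla f_j$, the term of order zero is a gradient. The term of order one has curl $(\partial_1a_2-\partial_2a_1)\mathbf J_f=\mathbf J_f/|z|$. Integrating by parts, we get $|\mathbf U-\mathbf U_0/|z||\le C\|f\|^3/|z|^2$. Using the first bound on $\mathbf U$ for $|z|\le1$ and the second for $|z|>1$,
\[
 \Big|\,|\mathbf U(z,f)|^2-\frac{|\mathbf U_0(f)|^2}{1+|z|^2}\Big|\le\frac{C(1+\|f\|)^6}{(1+|z|)^3}.
\]

The field $\zeta_x$ does not involve $g_0$, so given $\zeta_x$ the variable $\Psi(x)/\varepsilon$ has density $O(\varepsilon^2)$. The error above therefore contributes $O(S\varepsilon^2)$ to Eq.~(\ref{eq:parseval}) in mean. So do the points where $|\Psi|>1$. Hence
\[
 \frac{2E_\chi}{S\varepsilon^2}=\int\frac{\mathbf 1_{|\Psi|\le1}}{\varepsilon^2+|\Psi|^2}\,|\mathbf U_0(\zeta_x)|^2dx+O(1),
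\]
with the remainder bounded in mean.

The function $\mathbf 1_{|w|\le1}/(\varepsilon^2+|w|^2)$ has integral $\pi\ln(1+\varepsilon^{-2})\simeq\pi(\alpha-2)\ln K$. After normalisation it concentrates at zero. Lemma 2(b) gives
\begin{equation}
 \frac{K^2E_\chi}{S^2\ln K}\longrightarrow\frac\pi2(\alpha-2)\,\ell\;\E|\mathbf U_0(\zeta)|^2 .
 \label{eq:Elimit}
\end{equation}
The real and imaginary parts of $\zeta$ are independent, each with spectral density $\nu/2$. Therefore
\[
 \E|\mathbf U_0(\zeta)|^2=\frac14\iint\frac{\chi(|p|)^2}{|p|^2}\,|q\times p|^2\,\nu(q)\,\nu(p-q)\,d^3q\,d^3p=\pi\int\chi^2\Theta\,d\kappa .
\]
Dividing Eq.~(\ref{eq:Elimit}) by $L/S\to\ell/3$ proves Eq.~(\ref{eq:spec}).

Finally, rescale $q$ by $\kappa$ in the definition of $\Theta$. By monotone convergence,
\[
 \kappa^{2\alpha-5}\Theta(\kappa)\longrightarrow\Big(\frac{4-\alpha}{4\pi}\Big)^2\int_{\mathbb R^3}\frac{|e\times q|^2\,d^3q}{|q|^{\alpha+1}|e-q|^{\alpha+1}} .
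\]
In cylindrical coordinates, the last integral is $1/\pi$ times the five-dimensional Riesz integral
\[
 \int_{\mathbb R^5}\frac{d^5q}{|q|^{2b}|e-q|^{2b}}=\frac{\pi^{5/2}\,\Gamma(\frac52-b)^2\,\Gamma(2b-\frac52)}{\Gamma(b)^2\,\Gamma(5-2b)},\qquad b=\frac{\alpha+1}2,
\]
which converges for $5/4<b<5/2$. This gives Eq.~(\ref{eq:smallk}). \hfill$\square$
\bigskip

\centerline{\bf 5. The interacting condensate.}
\medskip

\noindent
Write Eq.~(\ref{eq:gpe}) as $d\Psi=(-\mathcal H\Psi+\mathcal N)\,dt+\sum_kb_ke^{ik\cdot x}d\beta_k$, where
\[
 \mathcal H=\tfrac12(i+\gamma)(1-\nabla^2),\qquad
 \mathcal N=-(i+\gamma)P_K\big[\mathcal C|\Psi|^2\Psi+(V-\mu-\tfrac12)\Psi\big].
\]
Let $Y$ be the solution with $\mathcal N=0$ and $Y(0)=0$. Then $Y(T)$ is a random-wave field with $\Phi=0$ and occupations $n_k(1-e^{-\gamma(1+k^2)T})$. These satisfy Eq.~(\ref{eq:nk}) with the same $A$ and $\alpha$.

We compare $\Psi(T)$ with $Y(T)$ by the time-shifted Girsanov method of Mattingly and Suidan \cite{MSu,MRS}. The point is to obtain a bound which is uniform in $K$.
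\medskip

\noindent{\bf Lemma 4.} {\it For every $\delta>0$ there is a $B$, independent of $K$, such that for every measurable set $\mathcal A$ of fields}
\begin{equation}
 \Prob\big(\Psi(T)\in\mathcal A\big)\le\delta+e^{B}\,\Prob\big(Y(T)\in\mathcal A\big)^{1/2}.
 \label{eq:contig}
\end{equation}

\noindent{\it Proof.} Fix $s$ with $\max(0,h-\frac12)<s<\min(h,\frac12)$. Summing over modes gives
\[
 \E|Y(t,x)-Y(t',x')|^2\le C\big(|x-x'|^2+|t-t'|\big)^h .
\]
By Kolmogorov's continuity theorem, the spatial H\"older norms of $Y$ of any order below $h$ are bounded on $[0,T]$ in probability, uniformly in $K$. The same then holds for
\[
 R=\sup_{t\le T}\big(\|Y\|_\infty+\|Y\|_{H^s}\big).
\]
We write $C_R$ for a constant which depends on an upper bound for $R$ but not on $K$.

Put $v=\Psi-Y$, and define
\begin{gather*}
 \mathcal E=\tfrac12\int\big(|\nabla v|^2+|v|^2+\mathcal C|v|^4\big)dx,\qquad
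 \mathcal G=P_K\big[\tfrac12(1-\nabla^2)v+\mathcal C|v|^2v\big],\\
 \mathcal R=\mathcal C\big(|\Psi|^2\Psi-|v|^2v\big)+(V-\mu-\tfrac12)\Psi .
\end{gather*}
Then $\partial_tv=-(i+\gamma)(\mathcal G+P_K\mathcal R)$ and $|\mathcal R|\le C_R(1+|v|^2)$. Hence
\[
 \frac{d\mathcal E}{dt}\le-2\gamma\|\mathcal G\|_2^2+2\sqrt{1+\gamma^2}\,\|\mathcal G\|_2\|\mathcal R\|_2
 \le\frac{1+\gamma^2}{2\gamma}\|\mathcal R\|_2^2\le C_R(1+\mathcal E).
\]
By Gronwall's inequality the solution exists on $[0,T]$, with $\|v\|_{H^1}\le C_R$. Since $H^1\subset L^6$, it follows that $\|\mathcal N\|_2\le C_R$.

The damping gives $\|e^{-t\mathcal H}f\|_{H^{p+m}}\le Ct^{-m/2}\|f\|_{H^p}$ for $m\ge0$. Duhamel's formula then bounds $v$ in $H^{7/4}\subset L^\infty$. The space $H^s\cap L^\infty$ is an algebra, and it contains the bounded functions of bounded variation because $s<1/2$. We conclude that $\|\mathcal N(t)\|_{H^s}\le C_R$ for $t\le T$.

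In Duhamel's formula for $v(T)$, write the integration time as $2t-T$. This gives
\[
 \Psi(T)=Y(T)+\int_{T/2}^Te^{-(T-t)\mathcal H}\mathcal D(t)\,dt,\qquad
 \mathcal D(t)=\frac2Te^{-t\mathcal H}P_K\Psi_0+2e^{-(T-t)\mathcal H}\mathcal N(2t-T).
\]
The drift $\mathcal D$ is adapted, since $2t-T\le t$. So $\Psi(T)$ is the value at time $T$ of the \emph{linear} equation, with $d\beta_k$ replaced by $d\beta_k+b_k^{-1}\mathcal D_k\,dt$ on $[T/2,T]$.

As $b_k^{-2}\le C(1+k^2)^{h+1/2}$, the cost of this shift is
\[
 X=\int_{T/2}^T\sum_k\frac{|\mathcal D_k|^2}{b_k^2}\,dt\le C\int_{T/2}^T\|\mathcal D\|_{H^{h+1/2}}^2dt
 \le C_R\int_{T/2}^T\big[1+(T-t)^{s-h-1/2}\big]dt .
\]
The last integral is finite because $s>h-1/2$. We may therefore choose $B$ such that $\Prob(X>B)\le\delta$ for all $K$.

Switch the drift off when its cost reaches $B$, and call the resulting field $\tilde\Psi$. It equals $\Psi(T)$ when $X\le B$. By Girsanov's theorem there is an equivalent probability measure $\mathbb Q$ under which $\tilde\Psi$ has the law of $Y(T)$, with $\E_{\mathbb Q}(d\Prob/d\mathbb Q)^2\le e^{2B}$. The Cauchy-Schwarz inequality gives Eq.~(\ref{eq:contig}). \hfill$\square$
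\medskip

\noindent{\it Proof of Theorems 1 and 2 for the GPE.} By Lemma 4, an event of sufficiently small probability for $Y(T)$ has small probability for $\Psi(T)$, uniformly in $K$. In particular the zeros of $\Psi(T)$ are almost surely regular. Apply the lemma to the event that $L>0$ and one of the asserted limits fails by a fixed margin. Apply it also to the event that $L>0$ and one of the ratios in Theorem 1(b) is very large or very small. All the conclusions then transfer to $\Psi(T)$, provided that $\Prob(L>0)$ stays bounded below.

To prove this last fact, choose $R_0$ such that $\Prob(R\le R_0)\ge1/2$ for all $K$. For $a>0$ and $0<\tau<T$, let
\[
 f(t,x)=a\,(\sin x_1+i\sin x_2)\,\max\big(0,\,1-(T-t)/\tau\big).
\]
Adding $f$ to $Y$ shifts four of the $\beta_k$, at a cost independent of $K$. By (ii), with probability at least $c(a,\tau)>0$ the process $Y-f$ obeys the bound $R_0$.

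On this event the estimates above give $\|v(T-\tau)\|_{H^{7/4}}\le C(R_0)$, and $\|\mathcal N\|_2\le C(R_0,a)$ on $[0,T]$. Duhamel's formula on $[T-\tau,T]$ then gives
\[
 \|\Psi(T)-f(T)\|_\infty\le C(R_0)+C(R_0,a)\,\tau^{1/8}.
\]
Choose $a$ large, and then $\tau$ small, so that the right side is below $a/2$. On the boundary of the square $|x_1|,|x_2|\le\pi/2$, $x_3=0$, the function $f(T)$ has modulus at least $a$ and winds once. So $\Psi(T)$ also winds once, and a vortex line crosses the square. \hfill$\square$

\end{document}
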